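\documentclass[aps,prb,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Lifetime of dark solitons in the discrete Josephson transmission line:
validity and failure of the nonlinear Schr\"odinger description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how long the discrete Josephson transmission line follows a dark soliton of the defocusing nonlinear Schr\"odinger (NLS) equation, with small amplitude $\ep$ and carrier wave number $k$. For $\pi/2<k\le\pi$ we prove that every such soliton describes true solutions, with error $O(\ep^2)$ on the whole line, up to times $e^{c/\ep}$, and that small perturbations grow at most polynomially. For $0<k<\pi/2$ we prove that a four-wave resonance, absent from the NLS equation, makes the description unstable. For very small perturbations of size $\eta$, the shortest lifetime is then asymptotic to $\ln(1/\eta)/(\sigma\ep^2)$, where $\sigma=\frac12\sin(k/2)\tan(k/2)$.
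\end{abstract}

\maketitle

\section{Introduction}

Kogan \cite{kogan} derived, by a formal expansion, the defocusing NLS equation for a modulated harmonic wave in the discrete Josephson transmission line (JTL), and discussed its dark solitons. Within the NLS equation these solitons are stable \cite{lin,gs}, whatever the carrier wave number. We will show that the line itself behaves in two different ways, separated by the wave number $\pi/2$.

The JTL is equivalent to a Fermi-Pasta-Ulam-Tsingou (FPUT) chain. For such chains the NLS approximation has been justified for decaying envelopes of amplitude $\ep$ and times $O(\ep^{-2})$ \cite{gm,schneider}. Chong et al.\ \cite{chong} pointed out that these theorems do not cover a nonzero background, and proposed that case as a problem. Exact standing dark breathers exist at the band edge \cite{james}, and their stability has been studied numerically \cite{sanchez,chong}. Travelling breathers were treated by centre manifold reduction under a commensurability condition \cite{ij}. Long-lived bright pulses have been constructed for wave equations \cite{groves,dohnal}. Our result concerns moving as well as standing dark solitons, needs no commensurability, reaches exponentially long times, and holds for a whole neighbourhood of initial data.

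Failure of the NLS approximation through three-wave resonances was proved in Ref.~\cite{ssz}. The four-wave resonances of the FPUT chain are familiar from kinetic theory \cite{ls}, and the stability of its plane waves has been examined in the rotating wave approximation \cite{dkr}. Here we prove that one such resonance limits the life of a dark soliton, and we bound the lifetime from both sides.

Section \ref{line} contains the equations and the theorem. In Section \ref{profile} we construct the soliton to exponential accuracy. Its perturbations are treated in the linear approximation in Section \ref{linear}, and nonlinearly in Section \ref{nonlinear}. In Section \ref{unstable} we construct the growing perturbation. Section \ref{fput} translates the result to the FPUT chain, and Section \ref{conc} sums up. The Appendix deals with perturbations of the envelope.

\section{The transmission line and its dark solitons}
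\label{line}

Let $\varphi_n$ be the Josephson phases, $v_{n+1/2}$ the dimensionless capacitor voltages, and $\nabla f(x)=f(x+\frac12)-f(x-\frac12)$. In the dimensionless time $\tau$, the circuit equations \cite{kogan} for $U=(\varphi,v)$ are
\begin{equation}\label{jtl}
\dot\varphi=\nabla v,\qquad \dot v=\nabla\sin\varphi .
\end{equation}
The right side is Lipschitz on $\ell^\infty$, so bounded data give global solutions. The dispersion law is $\Omega(K)=2|\sin(K/2)|$.

Fix $0<k\le\pi$ and put $\omega_0=\Omega(k)$, $v_g=\cos(k/2)$. For $\varphi_n\approx ae^{i(kn-\omega_0\tau)}+{\rm c.c.}$, the equation of Ref.~\cite{kogan} is
\[
i(a_\tau+v_ga_x)-\frac{\omega_0}{8}\left(a_{xx}-2|a|^2a\right)=0 .
\]
Up to the symmetries of this equation, its dark solitons give the waves
\begin{equation}\label{nls}
\varphi^{\rm NLS}=\ep J_0,\qquad J_0=A(X)e^{i\theta}+{\rm c.c.},\qquad A=s+iy,\qquad y=b\tanh bX .
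\end{equation}
Here $|s|<1$, $b=\sqrt{1-s^2}$, and
\[
\theta=kx-\omega\tau,\quad X=\ep(x-V\tau),\quad
\omega=\omega_0(1-\ep^2/4),\quad V=v_g+\ep s\omega_0/4 .
\]
Below, $\|\cdot\|$ is the $\ell^2$ or $L^2$ norm, and $\ep$ is sufficiently small. Positive constants $c,C$ depend only on $k,s$ unless we say otherwise.

\begin{theorem}
Fix $|s|<1$ and $k\in(0,\pi]$, $k\ne\pi/2$. There are $c,C,r>0$ and, for each small $\ep$, a reference wave $U^\ep=(\varphi^\ep,v^\ep)$ with $\sup_{n,\tau}|\varphi_n^\ep-\varphi_n^{\rm NLS}|\le C\ep^2$, such that the following holds. Let $e^{-c/\ep}\le\eta\le c\ep$, and consider the solutions of (\ref{jtl}) with $\|U(0)-U^\ep(0)\|\le\eta$.

(a) If $k>\pi/2$, all of them satisfy
\begin{equation}\label{a}
\|U(\tau)-U^\ep(\tau)\|\le C\eta(1+\ep^2\tau)^2
\qquad\text{for }\ 0\le\ep^2\tau\le c(\ep/\eta)^{1/5}.
\end{equation}
In particular, when $\eta=e^{-c/\ep}$,
\[
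\sup_n|\varphi_n-\varphi_n^{\rm NLS}|\le C\ep^2
\qquad\text{for }\ 0\le\tau\le e^{c/(5\ep)} .
\]

(b) If $k<\pi/2$, let $T(\eta)$ be the infimum of the times $\tau\ge0$ at which one of them has $\sup_n|\varphi_n-\varphi_n^{\rm NLS}|\ge r\ep$. Put $\sigma=\frac12\sin\frac k2\tan\frac k2$. For each $\delta\in(0,\sigma)$ and $\ep<\ep_0(\delta)$,
\begin{equation}\label{b}
\frac{\ln(\ep/\eta)}{\sigma+\delta}-C_\delta\le\ep^2T(\eta)\le\frac{\ln(1/\eta)}{\sigma-\delta}.
\end{equation}
Thus $T(\eta)\sim\ln(1/\eta)/(\sigma\ep^2)$ when $\ep\to0$ and $\ln\eta/\ln\ep\to\infty$.
\end{theorem}

\section{The soliton profile}
\label{profile}

We seek $U^\ep$ as a function of $(\theta,X)\in\mathbb T\times\mathbb R$, evaluated at $x=n$ for $\varphi$ and at $x=n+\frac12$ for $v$. We write $f=\sum f_m(X)e^{im\theta}$; all unknowns contain only odd $m$. Let $p$ be the Fourier variable dual to $X$, and set $\kappa=\ep p$, $\la p\ra=1+|p|$. Then $i\,d/d\tau$ and $-i\nabla$ become the multipliers
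\[
\nu_m(\kappa)=m\omega+V\kappa,\qquad d_m(\kappa)=2\sin\frac{mk+\kappa}{2}.
\]
With $\sin\varphi=\ep J$, Eq.~(\ref{jtl}) reduces to $\arcsin\ep J=(d/\nu)^2\ep J$.

The symbol $1-d^2/\nu^2$ can vanish far from $\kappa=0$. We remove these zeros by modifying the equation, and then show that the modification is exponentially small on the solution. (A modified equation was used for travelling waves of the discrete NLS equation in Ref.~\cite{bf}.) Fix a small $\kappa_0>0$ and put
\[
h(p)=\frac12\ln\frac{\cosh(p+R)}{\cosh(p-R)},\qquad R=\kappa_0/\ep .
\]
In the strip $|\im p|\le1$ this odd function is analytic, $\im h$ is bounded, and $|\re h|=\min(|\re p|,R)+O(1)$. Also $h=p(1+O(e^{-R}))$ for $|\re p|\le R/2$. A tilde will mean that a symbol is evaluated at $\kappa=\ep h(p)$. The modified equation is
\begin{equation}\label{mod}
\Lambda J+N_\ep(J)=0,\qquad
\Lambda=\frac4{\ep^2}\Big(1-\frac{\tilde d^2}{\tilde\nu^2}\Big),\qquad
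N_\ep(J)=\frac{4(\arcsin\ep J-\ep J)}{\ep^3}=\frac23J^3+O(\ep^2).
\end{equation}

Taylor expansion gives $\Lambda_{\pm1}=h^2\pm2sh-2+O(\ep\la h\ra^3)$. Moreover $\sup_{|m|\ge3}\Omega(mk)/(|m|\omega_0)<1$. Put $\Lambda^0_{\pm1}=p^2\pm2sp-2$. For small $\kappa_0$ and a large constant $\lambda$ we therefore have, in the strip,
\begin{equation}\label{sym}
\begin{aligned}
&|\Lambda_{\pm1}-\Lambda_{\pm1}^0|\le C\ep\la p\ra^3,
&&\re\Lambda_{\pm1}+\lambda\ge c\la h\ra^2,\\
&|\Lambda_m(p)-\Lambda_m(0)|\le C\ep^{-1}\la p\ra,\quad
&&\re\Lambda_m\ge c\ep^{-2}\qquad(|m|\ge3).
\end{aligned}
\end{equation}
Let $\cK_\ep=(\Lambda+\lambda)^{-1}$. Let $\cK_0=(\Lambda^0+\lambda)^{-1}$ for $m=\pm1$, and $\cK_0=0$ otherwise. Considering $|\re p|\le R/2$ and $|\re p|>R/2$ separately, we get $\sup|\cK_\ep-\cK_0|\le C\ep$. Equation (\ref{mod}) becomes
\begin{equation}\label{fix}
J+\cK_\ep\big(N_\ep(J)-\lambda J\big)=0 .
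\end{equation}
At $\ep=0$ it says that only $m=\pm1$ occur and that $J_1$ solves $-A''-2isA'+2(|A|^2-1)A=0$. Hence $J_0$ is a solution.

Put $\rho=b/4$ and $\chi_\pm=(1\pm\tanh bX)/2$. Let $\cX$ consist of the functions analytic in $|\im X|<\rho$ with finite norm
\[
\sup_{|t|<\rho}\sum_\pm\|e^{\pm\rho X}f(\theta,X+it)\|_{H^3(\mathbb T\times\mathbb R)},
\]
and let $\cY=\cX\oplus\chi_+H^3(\mathbb T)\oplus\chi_-H^3(\mathbb T)$. Both are Banach algebras. A multiplier $\cK$ that is analytic and bounded for $|\im p|<1/2$ acts on both with norm at most $C\sup|\cK|$. For $\cY$ this follows from
\begin{equation}\label{act}
\cK(\chi_\pm f)=\chi_\pm\cK(0)f+\frac{\cK(p)-\cK(0)}{ip}(\chi_\pm'f),\qquad f=f(\theta).
\end{equation}
Polynomially bounded symbols are also allowed, at the cost of narrowing the strip in $X$.

Among real even functions of $\theta$ alone, $2\cos\theta$ is a nondegenerate solution of (\ref{fix}) at $\ep=0$. It continues to a solution $P_\ep=2\cos\theta+O(\ep)$ in $H^5(\mathbb T)$. Since $h(0)=0$, this is an exact periodic wave of (\ref{jtl}). We now set
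\[
J=\chi_+P_\ep(\theta+\alpha)+\chi_-P_\ep(\theta-\alpha)+Z,
\]
where $Z\in\cX$ is real and $Z(-\theta,-X)=Z(\theta,X)$. The left side of (\ref{fix}) then belongs to the same class as $Z$. The solution $J_0$ corresponds to $Z=0$, $e^{i\alpha}=s+ib$.

We claim that the derivative with respect to $(\alpha,Z)$ at this solution is invertible. It is the identity on the harmonics $|m|\ge3$. On the first harmonic, subtract the given right side from the unknown and apply $\Lambda^0+\lambda$. It remains to solve
\begin{equation}\label{L0}
L_0B:=-B''-2isB'+(4|A|^2-2)B+2A^2\bar B=g,\qquad B\in\mathbb R\,(-b+is\tanh bX)+\cX,
\end{equation}
where $g\in\cX$, and both $B$ and $g$ obey $f(-X)=\overline{f(X)}$. The spatial exponents at $+\infty$ are $0,0,\pm2b$, and none equals $-\rho$. By exponential dichotomy \cite{coppel}, there is a solution on $X\ge0$ with $e^{\rho X}(B,B')\in L^2$, unique up to a multiple of $A'$. The extra direction in (\ref{L0}) lets us add also the homogeneous solution $iA$. Symmetry requires $(\im B(0),\re B'(0))=0$. For $iA$ and $A'$ this vector equals $(s,-b^2)$ and $(b^2,0)$, so both coefficients are uniquely determined. Integrating the system for $(B,\bar B)$ along vertical segments extends the solution and its bounds to the strip. This proves the claim.

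For small $\ep$, the map (\ref{fix}) and its derivative change by $O(\ep)$, and its second derivative stays bounded. The contraction principle gives a solution with
\begin{equation}\label{close}
\|J-J_0\|_{\cY}\le C\ep,\qquad \Big\|\sum_{|m|\ge3}J_me^{im\theta}\Big\|_{\cY}\le C\ep^2 .
\end{equation}
The second bound holds because $\cK_\ep=O(\ep^2)$ for $|m|\ge3$. We define
\[
\varphi^\ep=\arcsin\ep J,\qquad v^\ep=-(\tilde d/\tilde\nu)\,\ep J .
\]
The two residuals in (\ref{jtl}) are bounded multipliers applied to $(d-\nu\tilde d/\tilde\nu)\ep J$. On the real axis $|d-\nu\tilde d/\tilde\nu|\le C\ep|p-h(p)|$. This is $O(|p|e^{-R})$ for $|p|\le R/2$ and $O(|p|)$ everywhere, while the Fourier transform of $\partial_XJ$ is bounded in $L^2$ with the weight $(m^2+p^2)e^{\rho|p|}$. So the residuals are $O(e^{-c/\ep})$ in $H^2(\mathbb T\times\mathbb R)$. A unit interval of $X$ contains $O(1/\ep)$ sites, and Sobolev's inequality yields
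\begin{equation}\label{res}
\sup_\tau\|\text{residual of }U^\ep\|_{\ell^2}\le e^{-c_1/\ep}
\end{equation}
for some $c_1>0$.

For $\gamma=\cos\varphi^\ep=\sqrt{1-\ep^2J^2}$, the bounds (\ref{close}) give
\begin{equation}\label{gam}
\gamma=1-\ep^2\big(|A|^2+\re A^2e^{2i\theta}\big)+O_{\cY}(\ep^3),\qquad
\sum_m\int e^{\rho|p|/2}|\widehat{\gamma_m'}(p)|\,dp\le C\ep^2 .
\end{equation}
For $p\ne p'$, multiplication by $\gamma$ has the Fourier kernel $\widehat{\gamma'_{m-m'}}(p-p')/i(p-p')$. Hence it couples sets of $\kappa$ that are a fixed distance apart only with norm $O(e^{-c/\ep})$.

\section{Linear approximation}
\label{linear}

A small perturbation $u=(w,v)$ of $U^\ep$ obeys $\dot w=\nabla v$, $\dot v=\nabla(\gamma w)$. We regard $u$ as a function of $(\theta,X,\tau)$, with odd harmonics, square integrable in $(\theta,X)$. The equation then becomes autonomous:
\[
\partial_\tau u=i\cA u,\qquad \cA(w,v)=(\nu w+dv,\ \nu v+d\gamma w).
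\]
The operator $\cA$ is self-adjoint apart from the term $\cV u=(0,d(\gamma-1)w)$. Choose $C_1$ large, so that $\|\cV\|\le C_1\ep^2/2$, and write $\mu=\im z$. For $\mu\ge C_1\ep^2$ we have $\|(z+\cA)^{-1}\|\le2/\mu$.

\begin{proposition}\label{prop}
Let $\mu\le C_1\ep^2$. Suppose that $k>\pi/2$ and $\mu\ge e^{-c/\ep}$, or that $k<\pi/2$ and $\mu\ge(\sigma+\delta)\ep^2$. Then $z+\cA$ is invertible and
\begin{equation}\label{resolv}
\|u\|\le C\ep^2\mu^{-2}\|F\|,\qquad F=(z+\cA)u .
\end{equation}
In the second case $C$ and the smallness of $\ep$ depend on $\delta$.
\end{proposition}

It suffices to prove the inequality, since invertibility then follows by continuation from large $\mu$. We first prove it when the Fourier support of $u$ lies in a $\kappa$-interval $I$ of length at most $\delta_0$. We choose $\delta_0$ small first and $\ep$ afterwards. Constants may depend on $\delta_0$, and $o(1)$ denotes a quantity that these choices make arbitrarily small. For this local estimate we may assume $\|F\|\le\ep^2\|u\|$.

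\subsection{Resonances}

The $2\times2$ symbol of $z+\cA-\cV$ has an inverse of norm at most $1/\Delta_m$, where
\[
\Delta_m(\kappa)=\big|\,|\re z+\nu_m(\kappa)|-|d_m(\kappa)|\,\big| .
\]
Call $m$ resonant if $\Delta_m\le\delta_0$ somewhere on $I$; then $\Delta_m\le3\delta_0$ on all of $I$. The nonresonant part of $u$ satisfies
\begin{equation}\label{nr}
\|u_{\rm n}\|\le C(\|F\|+\ep^2\|u\|).
\end{equation}

Suppose that $m$ and $m+2j$, $j\ge1$, are both resonant, and put $K=mk+\kappa$. Since
\begin{equation}\label{sub}
|\Omega(K+2jk)-\Omega(K)|\le j\,\Omega(2k)=2j\omega_0\cos(k/2),
\end{equation}
the two numbers $\re z+\nu$ have opposite signs. So at most two harmonics are resonant, and for such a pair
\[
\Omega(K)+\Omega(K+2jk)=2j\omega_0+o(1).
\]
For $k>\pi/2$ this excludes $j\ge2$, because $4\omega_0>4$. For $j=1$ put $q=K+k$ and use
\[
\Omega(q+k)+\Omega(q-k)=4\max\Big\{\sin\frac k2\,\Big|\cos\frac q2\Big|,\ \cos\frac k2\,\Big|\sin\frac q2\Big|\Big\}.
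\]
Modulo $2\pi$, either $q=o(1)$, or else $k<\pi/2$ and $q=\pm q_*+o(1)$, where
\[
\sin(q_*/2)=\tan(k/2),\qquad k<q_*<\pi .
\]
This is the origin of the threshold $\pi/2$. The frequencies $\Omega_\pm=\Omega(q_*\pm k)$ satisfy
\begin{equation}\label{Om}
\Omega_++\Omega_-=2\omega_0,\qquad \Omega_+>\Omega_->0,\qquad \sqrt{\Omega_+\Omega_-}=4\sigma .
\end{equation}
If no harmonic is resonant, (\ref{nr}) proves (\ref{resolv}). We go through the other cases.

\subsection{One resonant harmonic}

Let $m$ be the resonant harmonic, and let $g$ be the compression of $\gamma-1$ to $\kappa\in I$. Eliminating $v_{\rm n}$ gives $w_{\rm n}=S_z(gw)_{\rm n}+O(\|F\|)$, with the bounded multiplier $S_z=d^2/((z+\nu)^2-d^2)$. Hence on $I$ we have $(\gamma w)_m=\Gamma(z)w_m+O(\|F\|)$, where, in block notation,
\[
\Gamma(z)=1+g_{mm}+g_{m{\rm n}}(1-S_zg_{\rm nn})^{-1}S_zg_{{\rm n}m}.
\]
The operator $\Gamma=\Gamma(\re z)=1+O(\ep^2)$ is self-adjoint, and $\Gamma(z)-\Gamma=O(\ep^4\mu)$.

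Let $\kappa_1$ be the zero of $d_m$ within distance $\sqrt{\delta_0}$ of $I$, if there is one, and any point of $I$ otherwise. Then $e=V(\kappa-\kappa_1)/d_m(\kappa)$ satisfies $|e|\le|V|+o(1)\le1-c$ on $I$. The $m$th equation reads
\[
\big(z+\nu_m(\kappa_1)\big)u_m+\begin{pmatrix}0&d_m\\ d_m&0\end{pmatrix}Hu_m=O(\|F\|+\ep^4\mu\|u\|),\qquad
H=\begin{pmatrix}\Gamma&e\\ e&1\end{pmatrix}\ge c .
\]
Take the scalar product with $Hu_m$ and then the imaginary part. The second term drops out. Together with (\ref{nr}) this gives $\mu\|u\|\le C\|F\|$, which implies (\ref{resolv}).

\subsection{Four-wave and higher resonances}

Suppose that $m,m'$ are resonant, with either $|m-m'|\ge4$ or $q=\pm q_*+o(1)$. Then $k<\pi/2$ and $\mu\ge(\sigma+\delta)\ep^2$. Take the imaginary part of the scalar product of the $m$th equation with $(\gamma_0w_m,v_m)$. Using $[\kappa,\gamma_0]=O(\ep^3)$ and (\ref{nr}), we obtain
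\[
\mu\|u_m\|^2\le\|\gamma_{m-m'}\|_\infty\sup_I|d_m|\,\|w_{m'}\|\|v_m\|+C\|F\|\|u\|+C\ep^3\|u\|^2,
\]
and the same with $m$ and $m'$ exchanged. If $|m-m'|\ge4$, then $\gamma_{m-m'}=O(\ep^3)$ and (\ref{resolv}) follows.

Otherwise $\|\gamma_{\pm2}\|_\infty\le\ep^2/2+C\ep^3$, because $|A|\le1$. Label the pair so that $|d_m|=\Omega_++o(1)$ and $|d_{m'}|=\Omega_-+o(1)$. The first component of the equation shows that $\|w_m\|$ and $\|v_m\|$ both equal $\|u_m\|/\sqrt2+o(1)\|u\|$, and likewise for $m'$. For $W=\|u_m\|^2/\Omega_++\|u_{m'}\|^2/\Omega_-$ we get
\[
\mu W\le\tfrac12\ep^2\|u_m\|\|u_{m'}\|+o(1)\ep^2\|u\|^2+C\|F\|\|u\| .
\]
By (\ref{Om}) the first term on the right is at most $\sigma\ep^2W$. Again (\ref{resolv}) follows.

\subsection{The envelope resonance}

The remaining case is $j=1$, $q=o(1)$. Shifting $(m,\kappa)$ by $(2l,-2lk+2\pi l')$, with integer $l,l'$, commutes with $\gamma$. It changes $\nu$ by a real constant, and $d$ by a sign that can be absorbed in $v$. We may therefore assume that the pair is $m=\pm1$, that $I\subset[-\kappa_0/4,\kappa_0/4]$, and that $z=o(1)$. The following lemma is proved in the Appendix.

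\begin{lemma}\label{env}
There is $z_0>0$ such that, for $|z|\le z_0$ and $0<\mu\le C_1\ep^2$, the operator $Q(z)=\gamma^{-1}-\tilde d^2/(z+\tilde\nu)^2$ satisfies $\|Y\|\le C\ep^2\mu^{-2}\|Q(z)Y\|$.
\end{lemma}

Take $Y=\gamma w$. On $|\kappa|\le\kappa_0/2$, elimination of $v$ gives $w-d^2(z+\nu)^{-2}Y=O(\|F\|)$, and the tildes change the symbol by $O(e^{-c/\ep})$. Outside this set, $w$ vanishes and $Y$ has norm $O(e^{-c/\ep})\|w\|$. Thus $\|Q(z)Y\|\le C(\|F\|+e^{-c/\ep}\|u\|)$. Also $\|u\|\le C(\|Y\|+\|F\|)$. The lemma gives (\ref{resolv}), provided the constant $c$ in the proposition is small enough.

\subsection{Joining the intervals}

Now let $u$ be arbitrary. There is $\delta_1>0$, independent of $z$ and $\ep$, such that every $\kappa$-interval of length $\delta_0/3$ contains a gap, by which we mean a subinterval of length $4\delta_1$ on which all $\Delta_m\ge\delta_1$. Indeed, only boundedly many $m$ have $\Delta_m\le1$ somewhere on the interval. After translating $\kappa$, the corresponding functions $\re z+\nu_m\pm d_m$ lie in a compact family of nonconstant analytic functions. So the maximum modulus of their product is bounded below, and the claim follows.

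Choose a gap in every second interval of length $\delta_0/3$, and cut the axis at the midpoints of these gaps. The pieces have length at most $\delta_0$; let $\Pi_j$ be the Fourier projections onto them. Let $E$ be the $\delta_1$-neighbourhood of the cuts. We use the Agmon-type weight
\[
\psi(\kappa)=\exp\Big(-\frac{\rho}{2\ep}\min\{{\rm dist}(\kappa,E),\delta_1\}\Big).
\]
By (\ref{gam}), $\|\psi\cV\psi^{-1}\|\le C\ep^2$. Inverting the symbol in the gaps, and using that $\psi$ is exponentially small outside them, we find
\[
\|\psi u\|\le C\|F\|+C\ep^2\|\psi u\|+e^{-c/\ep}\|u\| .
\]
Hence $\|1_Eu\|\le C(\|F\|+e^{-c/\ep}\|u\|)$.

The same bound holds for $[\cV,\sum_j\pm\Pi_j]u$, with any signs. Indeed, on the part of $u$ outside $E$, the commutator couples only frequencies at least $\delta_1$ apart. Averaging the squared bound over the signs gives
\[
\sum_j\|(z+\cA)\Pi_ju\|^2\le C(\|F\|+e^{-c/\ep}\|u\|)^2 .
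\]
We apply the local estimate to each $\Pi_ju$, sum, and absorb the exponentially small term. This proves Proposition \ref{prop}.

\section{The nonlinear problem}
\label{nonlinear}

We first convert the resolvent bound into a bound in time, by the Gearhart-Pr\"uss argument \cite{pruss}. Suppose that $\|(z+\cA)^{-1}\|\le M_*$ for $\im z\ge\mu$, where $0<\mu\le C_1\ep^2$. Let $u=e^{i\cA\tau}u_0$. Its norm changes by a bounded factor over a time $\ep^{-2}$. Let $\chi(\tau)$ rise linearly from $0$ to $1$ on $[0,\ep^{-2}]$ and stay equal to $1$ afterwards. Then $(\partial_\tau-i\cA)(\chi u)=\dot\chi u$, and Plancherel's theorem gives $\|e^{-\mu\tau}\chi u\|_{L^2(d\tau)}\le CM_*\ep\|u_0\|$. Consequently
\[
\|e^{i\cA\tau}\|\le C(1+\ep^2M_*)e^{\mu\tau}.
\]
Choosing $\mu=\ep^2/(1+\ep^2\tau)$ or $\mu=(\sigma+\delta)\ep^2$, we obtain $\|e^{i\cA\tau}\|\le G(\tau)$, with
\[
G(\tau)=\begin{cases}C(1+\ep^2\tau)^2,&k>\pi/2,\quad 0\le\tau\le e^{c/\ep},\\
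C_\delta e^{(\sigma+\delta)\ep^2\tau},&k<\pi/2,\quad \tau\ge0 .\end{cases}
\]

Restriction to the points $(\theta_0+kx-\omega\tau,\,X_0+\ep(x-V\tau))$ represents $e^{i\cA\tau}$ as a direct integral of lattice propagators, labelled by $(\theta_0,X_0)$. (Oddness of the harmonics only links $\theta_0$ to $\theta_0+\pi$, where the equation is the same.) These propagators depend continuously on the label in operator norm. So $G$ bounds each of them on $\ell^2$, from any starting time.

For $u=U-U^\ep$, Duhamel's formula and (\ref{res}) now give, as long as $\|u\|\le\ep$,
\[
\|u(\tau)\|\le G(\tau)\eta+\int_0^\tau G(\tau-\tau')\big(C\ep\|u(\tau')\|^2+e^{-c_1/\ep}\big)\,d\tau' .
\]
Assume that $\|u\|\le2G\eta$ up to time $\tau$.

For $k>\pi/2$ the integral is at most
\[
G(\tau)\eta\,\big[C(\eta/\ep)(1+\ep^2\tau)^5+\tau\eta^{-1}e^{-c_1/\ep}\big].
\]
If the constant $c$ of the theorem is small, then in the range (\ref{a}) the bracket is below $1/2$ and $2G\eta<\ep$. Part (a) follows by continuity.

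For $k<\pi/2$ the integral is at most $C_\delta G(\tau)\eta\,[G(\tau)\eta/\ep+\ep^{-2}\eta^{-1}e^{-c_1/\ep}]$. Thus, for any fixed $r>0$, we have $\|u\|\le2G\eta\le r\ep/2$ as long as $G\eta\le c_\delta\ep$. This is the lower bound in (\ref{b}).

\section{The four-wave instability}
\label{unstable}

Let $k<\pi/2$, and let $U^\infty$ be the exact periodic wave approached by $U^\ep$ as $X\to+\infty$. After a shift of $\theta$, its coefficient $\gamma=1-\ep^2(1+\cos2\theta)+O(\ep^3)$ is even. Let $\cA(\kappa)$ denote the operator $\cA$ with this coefficient and a fixed real $\kappa$, acting on functions of $\theta$. Applying Proposition \ref{prop} to functions translated to $X=+\infty$, we find
\begin{equation}\label{fibre}
\|(z+\cA(\kappa))^{-1}\|\le C\ep^{-2}\qquad\text{for all $\kappa$ and }\im z\ge\tfrac32\sigma\ep^2 .
\end{equation}
The same bound holds on $H^1(\mathbb T)$, since $[\partial_\theta,\cA]=O(\ep^2)$.

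For $Y=\gamma w$, the equation $(z+\cA(q))u=0$ reads $(\gamma^{-1}-d^2/(z+\nu)^2)Y=0$. Consider it near $q=q_*$, $z+Vq=\Omega_+-\omega_0$, where no $z+\nu_m$ vanishes. By (\ref{sub}), the harmonics $|m|\ge3$ are nonresonant. Eliminating them leaves
\[
\begin{pmatrix}a_+&a_0\\ a_0&a_-\end{pmatrix}\begin{pmatrix}Y_1\\ Y_{-1}\end{pmatrix}=0,\qquad
a_\pm=1-\frac{d_{\pm1}^2}{(z+\nu_{\pm1})^2}+O(\ep^2),\qquad a_0=\frac{\ep^2}2+O(\ep^3).
\]
The entries are analytic in a fixed neighbourhood of that point, and real for real $(z,q)$. At the point itself and $\ep=0$,
\[
a_\pm=0,\qquad \partial_za_\pm=\pm\frac2{\Omega_\pm},\qquad
\frac{\partial(a_+,a_-)}{\partial(z,q)}=-\frac{8\cos(q_*/2)\cos(k/2)}{\Omega_+\Omega_-}\ne0 .
\]
Hence $a_+=a_-=0$ at a nearby real point $(z_1,q)$. At this $q$, the equation $a_+a_-=a_0^2$ has the root
\[
z=z_1+i\sigma\ep^2+O(\ep^3).
\]
Let $u_*=(w_*,v_*)$ be the eigenfunction, normalized in $H^1$. The moduli of the harmonics $\pm1$ of $w_*$ have the ratio $\sqrt{\Omega_+/\Omega_-}+O(\ep)$, and the other harmonics are $O(\ep^2)$ in $H^1$. As $\Omega_+\neq\Omega_-$, we have $|w_*(\theta)|\ge c$ for all $\theta$.

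We continue this mode to an exact solution by a Lyapunov series. Put
\[
\tau_1=\frac{\ln(1/\eta)}{(\sigma-\delta)\ep^2},\qquad
\xi=e^{iq(x-V\tau)-iz(\tau-\tau_1)+i\phi},\qquad
u=\sum_{j+l\ge1}u_{jl}(\theta)\,\xi^j\bar\xi^l ,
\]
where $j,l\ge0$ and $u_{10}=\bar u_{01}=r_1\ep u_*$. Then $U^\infty+u$ solves (\ref{jtl}) if, for $j+l\ge2$,
\[
\big(jz-l\bar z+\cA((j-l)q)\big)u_{jl}=-\big(0,\ d\,[\sin(\varphi^\infty+w)-\sin\varphi^\infty-\gamma w]_{jl}\big).
\]
The bound (\ref{fibre}) applies to all these operators. In the algebra norm $\sum\|u_{jl}\|_{H^1}$, the square bracket has Lipschitz constant $Cr_1\ep^2$ on the ball of radius $3r_1\ep$. For a small fixed $r_1$, contraction gives a real solution whose terms with $j+l\ge2$ have total norm at most $Cr_1^2\ep$. The series converges for $\tau\le\tau_1$, and
\[
\|u(0)\|_\infty\le C\ep e^{-\tau_1\im z}\le C\ep\eta^{1+\delta'},\qquad \delta'=\delta/(2\sigma).
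\]
At any prescribed site $n_0$, a suitable $\phi$ gives $|w_{n_0}(\tau_1)|\ge2r\ep$, with $r>0$ depending only on $k,s$.

It remains to localize this solution. Equation (\ref{jtl}) is Lipschitz and couples only neighbours. Hence the difference of two solutions, in the norm $\sup_xe^{-|x-n_0|}|\cdot|$, grows at most like $e^{C_2\tau}$. Take $n_1=\lceil(C_2+2)\tau_1\rceil$ and $n_0=2n_1$. Let $U(0)$ equal $(U^\infty+u)(0)$ on $[n_1,3n_1]$ and $U^\ep(0)$ elsewhere. For small $\ep$,
\[
\|U(0)-U^\ep(0)\|\le C\sqrt{n_1}\,\big(\ep\eta^{1+\delta'}+e^{-\rho\ep n_1}\big)\le\eta .
\]
At $(n_0,\tau_1)$, the solution $U$ differs from $U^\infty+u$ by $O(e^{-\tau_1})$, and $\varphi^\infty$ differs from $\varphi^{\rm NLS}$ by $O(\ep^2)$. Therefore $T(\eta)\le\tau_1$, which completes the proof of the theorem.

\section{The Fermi-Pasta-Ulam-Tsingou chain}
\label{fput}

The chain $\ddot x_n=\sin(x_{n+1}-x_n)-\sin(x_n-x_{n-1})$, also considered in Ref.~\cite{kogan}, becomes (\ref{jtl}) under the substitution $\varphi_n=x_{n+1}-x_n$, $v_{n-1/2}=\dot x_n$. The theorem therefore holds for its strains and velocities, with the same threshold and the same $\sigma$.

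\section{Conclusions}
\label{conc}

For $k>\pi/2$, the dark solitons of the NLS equation describe the discrete JTL for exponentially long times, with no correction to their frequency or velocity. For $k<\pi/2$, the background amplifies a pair of waves with wave numbers $k\pm q_*$. A perturbation of size $\ep^N$, with any fixed $N>1$, can then end the uniform NLS description in a time of order $\ep^{-2}\ln(1/\ep)$.

We have not treated $k=\pi/2$, or envelopes far from a single dark soliton. The exponents $2$ and $1/5$ in (\ref{a}) are not claimed to be optimal.

\appendix

\section{Perturbations of the envelope}

We prove Lemma \ref{env}. Scalar products are taken with the measure $dX\,d\theta/2\pi$. Put
\[
L=\Lambda+N_\ep'(J)=4\ep^{-2}Q(0),\qquad M=8\tilde d^2/\tilde\nu^3,\qquad
\Theta=\partial_\theta J,\qquad \Xi=M\partial_XJ .
\]
Differentiating (\ref{mod}) gives $L\Theta=L\partial_XJ=0$. Under $(\theta,X)\to(-\theta,-X)$ the functions $\Theta$ and $\partial_XJ$ are odd, while $\Xi$ is even. Hence both are orthogonal to $\Xi$. Also $\Xi$ is purely imaginary, and $\Xi=\Xi_0+O(\ep)$ in $L^2$ with the weight $e^{\rho|X|}$, where $\Xi_0=16i\omega_0^{-1}y'\cos\theta$.

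The main step is to show that
\begin{equation}\label{pos}
\cE(Y):=\la LY,Y\ra+b^{-1}|\la Y,\Xi\ra|^2\ge0 .
\end{equation}
It is enough to consider real $Y$. At $\ep=0$ this is the positivity behind the known stability of NLS dark solitons \cite{lin,gs}. It does not pass automatically to $\ep>0$, because slow changes of the phase leave no spectral gap. We separate them explicitly. By a phase we will mean a real $\vartheta\in L^2(\mathbb R)$ with Fourier support in $[-\frac18,\frac18]$.

\emph{The limiting form.} Let $\cE_0$ be the form (\ref{pos}) built from $L_0$ and $\Xi_0$, for $Y=Be^{i\theta}+{\rm c.c.}$ with $B=f+ig\in H^1$. Integration by parts gives
\[
\cE_0=2\int\big[f'^2-2y'f^2+(g'+2yg+2sf)^2\big]dX+\frac{256}{b\omega_0^2}\Big(\int y'f\,dX\Big)^2 .
\]
Expand $f$ in the orthonormal Legendre polynomials of $\tanh bX$, with coefficients $c_j$. Then
\[
\int(f'^2-2y'f^2)\,dX=b\sum_{j\ge0}\big(j(j+1)-2\big)c_j^2,\qquad \int y'f\,dX=\sqrt2\,bc_0 .
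\]
The last term of $\cE_0$ outweighs the negative term $j=0$. Hence $f=-\alpha y+f_1$ for some $\alpha$, with $\int(f_1'^2+y'f_1^2)\le C\cE_0$, and also $\|g'+2yg+2sf\|^2\le C\cE_0$.

Write $B=i\alpha A+\beta A'+f_1+ig_1$, choosing $\beta$ so that $g_1(0)=0$. The function $g_2=g_1+syf_1/b^2$ vanishes at $0$ and satisfies
\[
g_2'+2yg_2=(g'+2yg+2sf)+s(yf_1'-y'f_1)/b^2 .
\]
The integrating factor $\cosh^2bX$ gives $\|g_2\|_{H^1}^2\le C\cE_0$. Since $y^2+y'=b^2$,
\[
B=iA\,(\alpha-yf_1/b^2)+\beta A'+y'f_1/b^2+ig_2 .
\]
The coefficient of $iA$ equals $(\alpha y'-yf)/b^2$, so it lies in $L^2$. Its derivative has norm $O(\cE_0^{1/2})$. Moving its frequencies $|p|>1/8$ into the remainder, we obtain a phase $\vartheta_1$ and a function $Z_1$ with harmonics $\pm1$ such that
\begin{equation}\label{dec}
Y=\vartheta_1\Theta_0+\beta_1\partial_XJ_0+Z_1,\qquad
\|\vartheta_1'\|^2+\|Z_1\|_{H^1}^2\le C\cE_0(Y),
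\end{equation}
where $\Theta_0=\partial_\theta J_0$.

\emph{Comparison of the forms.} Let $D=-i\partial_X$, and let $\Theta^{(j)}$ be the Taylor coefficients of $t\mapsto\Lambda(D+t)\Theta$ at $t=0$. Define $\Theta_0^{(j)}$ in the same way from $\Lambda^0$ and $\Theta_0$. By (\ref{sym}), (\ref{act}) and (\ref{close}), the function $[\Lambda(D+t)-\Lambda(D)]\Theta$ differs from its limit by $O(\ep)$ in $L^\infty_XL^2_\theta$ for $|t|\le1/2$. Cauchy's estimate gives $\Theta^{(j)}-\Theta_0^{(j)}=O(2^j\ep)$ for $j\ge1$.

Because $L\Theta=0$, every phase satisfies
\begin{align*}
L(\vartheta\Theta)&=[\Lambda,\vartheta]\Theta=\sum_{j\ge1}(D^j\vartheta)\,\Theta^{(j)},\\
\la L(\vartheta\Theta),\vartheta\Theta\ra&=-\tfrac12\la[[\Lambda,\vartheta],\vartheta]\Theta,\Theta\ra
=-\tfrac12\sum_{j,l\ge1}\binom{j+l}{j}\la(D^j\vartheta)(D^l\vartheta)\Theta^{(j+l)},\Theta\ra .
\end{align*}
These identities hold for Schwartz phases and extend by density. The series converge, since $\|D^j\vartheta\|\le8^{1-j}\|\vartheta'\|$. They differ from their limits by $O(\ep\|\vartheta'\|)$ and $O(\ep\|\vartheta'\|^2)$ respectively. In $\la\vartheta\Theta,\Xi\ra$ we may replace $\vartheta$ by $\vartheta-\vartheta(0)$, which is bounded by $|X|^{1/2}\|\vartheta'\|$. So this term is $O(\|\vartheta'\|)$ and differs from its limit by $O(\ep\|\vartheta'\|)$.

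For $Z\in L^2$, let $Z^\flat$ be the part with $m=\pm1$ and $|p|\le\ep^{-1/2}$, and let $Z^\sharp=Z-Z^\flat$. Put
\[
\|Z\|_*^2=\|Z^\flat\|_{H^1}^2+\ep^{-1}\|Z^\sharp\|^2,\qquad
\mathsf n^2=\|\vartheta'\|^2+\|Z\|_*^2 .
\]
By (\ref{sym}), $|\Lambda-\Lambda^0|\le C\ep^{1/2}\la p\ra^2$ on the first part and $\Lambda\ge c/\ep$ on the second. Also $N_\ep'(J)=2J_0^2+O(\ep)$. Collecting terms,
\begin{equation}\label{comp}
\cE(\vartheta\Theta+Z)\ge c\,\mathsf e^2-C\ep^{1/2}\mathsf n^2,\qquad
\mathsf e^2=\cE_0(\vartheta\Theta_0+Z^\flat)+\ep^{-1}\|Z^\sharp\|^2 .
\end{equation}

\emph{Choice of the phase.} Let $\mathsf n_*$ be the infimum of $\mathsf n$ over all decompositions $Y=\vartheta\Theta+\beta\partial_XJ+Z$. For any such decomposition, $\cE(Y)=\cE(\vartheta\Theta+Z)$. Apply (\ref{dec}) to $\vartheta\Theta_0+Z^\flat$. Then $i(\vartheta-\vartheta_1)A-\beta_1A'$ has $L^2$ norm $O(\mathsf n+\mathsf e)$. Multiplying by $\bar A$ and taking the real part gives $\beta_1=O(\mathsf n+\mathsf e)$. Since $|A|\ge c$ for $|X|\ge1$ and $\vartheta'-\vartheta_1'$ is controlled, also $\|\vartheta-\vartheta_1\|=O(\mathsf n+\mathsf e)$. We get the new decomposition
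\[
Y=\vartheta_1\Theta+(\beta+\beta_1)\partial_XJ+Z_1+Z^\sharp
+\big[(\vartheta-\vartheta_1)(\Theta-\Theta_0)-\beta_1\partial_X(J-J_0)\big].
\]
The bracket is $O(\ep(\mathsf n+\mathsf e))$ in $L^2$, hence $O(\ep^{1/2}(\mathsf n+\mathsf e))$ in $\|\cdot\|_*$. Moreover $\|Z_1\|_*\le C\|Z_1\|_{H^1}$. Thus $\mathsf n_*\le C\mathsf e+C\ep^{1/2}\mathsf n$. Letting $\mathsf n\to\mathsf n_*$ in (\ref{comp}) gives $\cE(Y)\ge(c-C\ep^{1/2})\mathsf n_*^2$, which proves (\ref{pos}).

\emph{End of the proof.} Write $z=\ep^2\zeta$ and $t=\im\zeta\le\min(C_1,|\zeta|)$. Then
\begin{equation}\label{pencil}
F:=4\ep^{-2}Q(z)Y=LY+\zeta M_zY,\qquad
M_z=\frac{4\tilde d^2(2\tilde\nu+z)}{\tilde\nu^2(\tilde\nu+z)^2}=M+O(|z|),
\end{equation}
and $\im M_z=O(\ep^2t)$. We must show that $\|Y\|=1$ and $\|F\|\le\delta_2t^2$ are incompatible for a small constant $\delta_2$. Suppose that both hold.

The scalar product of (\ref{pencil}) with $\partial_XJ$ gives $|\la Y,\Xi\ra|\le C(\delta_2t+|z|)$. The imaginary part of $\bar\zeta\la F,Y\ra$ gives $\la LY,Y\ra\le\delta_2t|\zeta|+C\ep^2|\zeta|^2$. Hence
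\[
\cE(Y)\le C(\delta_2t|\zeta|+\ep^2|\zeta|^2).
\]
For $|m|\ge3$ we have $|\Lambda+\zeta M_z|\ge c\ep^{-2}$, so these harmonics of $Y$ have total norm $O(\ep^2)$. Put $Y^*=Y_1e^{i\theta}-Y_{-1}e^{-i\theta}$. Since $\pm M\ge c$ for $m=\pm1$, we have $|\la M_zY,Y^*\ra|\ge c$. Since $\Lambda$ is diagonal in $m$ and positive for $|m|\ge3$, we have $\cE(Y^*)\le\cE(Y)+C$.

Take the scalar product of (\ref{pencil}) with $Y^*$, and apply the Cauchy-Schwarz inequality to the nonnegative form $\cE$. We obtain
\[
c|\zeta|\le C\big(\|F\|+|\la Y,\Xi\ra|+\cE(Y)+\cE(Y)^{1/2}\big)
\le C\big(\delta_2^{1/2}+\ep+|z|\big)|\zeta| .
\]
This is impossible when $\delta_2$, $z_0$ and $\ep$ are small, and the lemma follows.

\end{document}
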